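\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eop}{\hfill$\Box$\vspace{1ex}}

\begin{document}

\title{Complete asymptotic expansion of viscous incompressible flow
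around a rotating and translating body.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every Leray solution describing steady flow around a rotating and translating body is shown
to have an asymptotic expansion to all orders at infinity. The expansion holds uniformly
inside and outside the wake and may be differentiated arbitrarily often. We compute the first
nonlinear correction to the Oseen profile in closed form. It follows that the logarithmic
factor in the remainder estimate of Deuring, Kra\v cmar and Ne\v casov\'a (Z. Angew. Math.
Phys. 68 (2017)) comes from a single explicit term, and that it can be removed if and only if
the axial force vanishes.
\end{abstract}

\section{Introduction}

Consider a rigid body, represented by a bounded open set $\fD\subset\R^3$, which travels
through a viscous incompressible fluid at constant speed and spins at a constant rate about
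its direction of travel. If the flow is steady in the frame of the body, its velocity $u$ and
pressure $\fp$ solve
\begin{equation}\label{NS}
-\Delta u+\tau\,\partial_1u+\tau\,(u\cdot\nabla)u-(\omega\times x)\cdot\nabla u
+\omega\times u+\nabla\fp=f,\qquad \dv u=0
\end{equation}
in $\overline{\fD}^c=\R^3\setminus\overline{\fD}$. Here $\tau>0$ and $\omega=\varrho\,e_1$ with
$\varrho\ne0$. The force $f$ has compact support and belongs to $L^q(\R^3)^3$ for some
$q\in(1,\infty)$. A Leray solution is a distributional solution with
$u\in L^6(\overline{\fD}^c)^3$, $\nabla u\in L^2(\overline{\fD}^c)^9$ and
$\fp\in L^2_{loc}(\overline{\fD}^c)$. We impose no boundary condition and no smallness
condition.

Put $s(x):=1+|x|-x_1$. By \cite{GK}, \cite{DKN5}, Leray solutions satisfy
\begin{equation}\label{decay}
|u(x)|\le C\,\bigl(|x|\,s(x)\bigr)^{-1},\qquad
|\nabla u(x)|\le C\,\bigl(|x|\,s(x)\bigr)^{-3/2}
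\end{equation}
for large $|x|$. Kyed \cite{Ky} identified the leading term of $u$ as a multiple of the first
column $E$ of the Oseen tensor, with an $L^q$-bound for the remainder. Building on
\cite{DKN7}, Deuring, Kra\v cmar and Ne\v casov\'a \cite{DKN} obtained the pointwise version
\begin{equation}\label{old}
u=\beta\,E+\frac{\mu\,x}{4\pi|x|^3}+\fG,\qquad
|\partial^\alpha\fG(x)|\le C\,\bigl(|x|\,s(x)\bigr)^{-3/2-|\alpha|/2}\ln(2+|x|)
\quad(|\alpha|\le1),
\end{equation}
where $\beta$ is the axial force and $\mu$ the flux. To our knowledge this is the most precise
description of $u$ available. It is complemented by the exponential decay of the vorticity
outside the wake \cite{DG} and by pointwise bounds for the pressure \cite{DKNp}. Related
first-order results for time-periodic flow past a translating body may be found in \cite{Ei},
\cite{EG}, \cite{ES}.

Two questions arise from (\ref{old}): whether the logarithm is needed, and how the expansion
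continues. We answer both. Theorem \ref{thmA} expands $u$ and $\fp$ up to an error
$O(|x|^{-b})$, for arbitrary $b$, uniformly in all directions and with all derivatives. Only two
kinds of terms occur. The first are self-similar profiles concentrated in the wake. The second
are derived from an explicit countable family of functions harmonic off the axis of the wake.

Theorem \ref{thmB} gives the first terms. After those in (\ref{old}) come a swirl proportional
to the torque, a correction proportional to $\beta^2$, and two terms solving linear
equations. The flow turns out to be axisymmetric up to a dipole of size $|x|^{-3}$, even in the
wake. As a consequence (Corollary \ref{cor}),
\begin{equation}\label{sharp}
\fG(x)=-\frac{\beta^2}{32\pi^2\tau}\,\ln|x|\;\nabla\partial_1\frac1{|x|}
+O\Bigl(\bigl(|x|\,s(x)\bigr)^{-3/2}\Bigr),
\end{equation}
and likewise for all derivatives. So if $\beta\neq0$, the logarithm in (\ref{old}) is attained
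along every ray other than the axis of the wake. If $\beta=0$, it is absent.

For a body which does not rotate, higher terms were studied by Babenko and Vasil'ev \cite{BV}
and by Sazonov \cite{Sa}. Logarithmic terms are familiar from the formal expansions of
Childress \cite{Ch} and Berger \cite{Be}. Our proof of Theorem \ref{thmA} also covers
$\varrho=0$, but we claim no priority in that case.

Several of our tools are borrowed. We write $u=m+\nabla\phi$, where $m$ is an impulse
variable in the spirit of \cite{Os}. The rapid decay of the vorticity in Theorem \ref{thm5} is
a weak form of the result of \cite{DG}; we reprove it in the form we need. Derivatives are
estimated by Serrin's iteration \cite{Se}. Averaging over rotations corresponds to the
splitting into a steady and a purely periodic part in \cite{Ky}, \cite{Ei}. The self-similar
heat operator is used as in \cite{GW}. The main point of the proof is that the two kinds of
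terms form a class which is stable, up to arbitrarily small errors, under all the operations
in the equations for $m$ and $\phi$.

\section{Notation. Fundamental solutions. Auxiliary results.}

We write $B_R:=\{|x|<R\}$, $x':=(0,x_2,x_3)$, $\nabla':=(0,\partial_2,\partial_3)$ and
\[
r:=|x|,\quad \lambda:=\ln r,\quad \eta:=r-x_1,\quad s=1+\eta,\quad
z:=x_2+ix_3,\quad D:=\partial_2+i\partial_3 .
\]
For $\alpha\in\mathbb N_0^3$ put $[\alpha]:=\alpha_1+(\alpha_2+\alpha_3)/2$. Constants $C$ may
depend on the solution and on all parameters, but not on $x$. We have
\begin{gather}
|z|^2=\eta\,(2r-\eta),\qquad s(x+y)\le s(x)\,s(y),\qquad
\int_{\partial B_\rho}s^{-c}\,do=2\pi\rho\int_0^{2\rho}\frac{dt}{(1+t)^{c}},\label{geo}\\
\partial_1r=1-\frac\eta r,\quad \partial_1\eta=-\frac\eta r,\quad Dr=D\eta=\frac zr,\quad
|\nabla\eta|^2=\frac{2\eta}r,\quad \Delta r=\Delta\eta=\frac2r.\label{der}
\end{gather}
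For $r\ge1$ we have $s\le3r$ and $|\partial^\alpha s|\le Cs\,(rs)^{-|\alpha|/2}$. Hence by the
chain rule
\begin{equation}\label{chain}
|\partial^\alpha\Psi(\eta)|\le C(rs)^{-|\alpha|/2}\quad(\alpha\ne0)
\qquad\text{if }|\Psi^{(i)}(\eta)|\le Cs^{-i}\text{ for each }i\ge1 .
\end{equation}
With $\sigma:=\tau\eta/2$, put
\begin{gather*}
N:=\frac1{4\pi r},\qquad \fO:=\frac{e^{-\sigma}}{4\pi r},\qquad
K(x,t):=\frac{e^{-r^2/(4t)}}{(4\pi t)^{3/2}},\\
\psi(\sigma):=\int_0^\sigma\frac{1-e^{-t}}t\,dt,\qquad
E:=\fO\,e_1-\tau^{-1}\nabla(\fO-N).
\end{gather*}
The functions $N$, $\fO$, $K$ are the fundamental solutions of $-\Delta$,
$-\Delta+\tau\partial_1$ and $\partial_t-\Delta$. The field $E$ is the column
$(E_{j1})_{1\le j\le3}$ of \cite{DKN}; it is solenoidal in the sense of distributions on $\R^3$.

Let $R_\vartheta$ be the rotation by the angle $\vartheta$ about $e_1$. Put
$R^*_\vartheta G:=G\circ R_\vartheta$ for scalar functions and
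$R_\vartheta^*G:=R_\vartheta^{-1}G\circ R_\vartheta$ for vector fields. Define
\[
J:=\frac{d}{d\vartheta}R^*_\vartheta\Big|_{\vartheta=0},\qquad
\Pi:=\frac1{2\pi}\int_0^{2\pi}R^*_\vartheta\,d\vartheta,\qquad
\cK:=\frac1{2\pi}\int_0^{2\pi}\vartheta\,R^*_\vartheta\,d\vartheta .
\]
These operators commute with $\nabla$, $\dv$, $\curl$ and $\partial_1$. The rotational terms
in (\ref{NS}) equal $-\varrho Ju$. We call $G$ axisymmetric if $\Pi G=G$. Integration by parts
gives
\begin{equation}\label{perp}
G_\perp:=G-\Pi G=\cK JG .
\end{equation}

Next we introduce classes of complex-valued functions which are smooth for large $r$. Functions
agreeing for large $r$ are identified. Vector fields are treated componentwise, and the indices
$a,b$ range over $\frac12\mathbb Z$. The notation $G=G'+\cB^a$ means $G-G'\in\cB^a$.

The class $\cB^a$ consists of all $G$ such that
\[
|\partial^\alpha G|\le C\,r^{-a+\epsilon}(rs)^{-|\alpha|/2}\quad\text{for large $r$,
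for every $\alpha$ and every $\epsilon>0$.}
\]
The class $\cW^a$ consists of all $G$ for which this bound holds with an additional factor
$s^{-n}$, for every $n$.

Let $\cS$ be the space of functions in $C^\infty[0,\infty)$ which decrease rapidly together
with all derivatives. Let $\cS[\lambda]$ be the space of polynomials in $\lambda$ with
coefficients in $\cS$. A {\em wake term of order} $k-n/2$ is a function
\begin{equation}\label{wake}
z^n\,r^{-k}\,\lambda^l\,p(\eta)\quad\text{or}\quad\bar z^n\,r^{-k}\,\lambda^l\,p(\eta)
\qquad(n,l\in\mathbb N_0,\ k\in\mathbb Z,\ p\in\cS).
\end{equation}
We write $\cT^a$ for the finite sums of wake terms of order at least $a$, and put
\[
\cE^a:=\bigcap_{b\ge a}\,(\cT^a+\cW^b).
\]
Thus $\cE^a$ consists of the functions having a complete expansion in wake terms.

\begin{lemma}\label{lem21}
a) We have $\cT^a\subset\cE^a\subset\cW^a\subset\cB^a$, $\cB^a\cB^b\subset\cB^{a+b}$ and
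$\cB^a\cW^b\subset\cW^{a+b}$. All four classes are invariant under $\Pi$ and $\cK$, and a first
derivative raises their index by $1/2$. Moreover $\partial_1\cT^a\subset\cT^{a+1}$.
Multiplication by a wake term of order $b$ raises the index of $\cT^a$, $\cE^a$, $\cW^a$ by $b$,
and so does multiplication by $z^nr^{-k}\lambda^l$ or $\bar z^nr^{-k}\lambda^l$ with $k-n/2=b$.
For $q\in\cS[\lambda]$,
\begin{equation}\label{lead}
\begin{split}
\Delta(r^{-k}q)&=2\,r^{-k-1}\,\partial_\eta(\eta\,\partial_\eta q)+\cT^{k+2},\\
\partial_1(r^{-k}q)&=r^{-k-1}\,(\partial_\lambda-k-\eta\,\partial_\eta)\,q+\cT^{k+2}.
\end{split}
\end{equation}

b) A finite sum of wake terms of order less than $b$ which belongs to $\cB^b$ vanishes. In
particular, expansions in wake terms are unique, and $\cE^a\cap\cB^b\subset\cE^b$.

c) Let $G\in\cE^a$ be an axisymmetric vector field. Then the expansion of $G_1$ contains only
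terms $r^{-k}\lambda^lp(\eta)$, and that of $G_2+iG_3$ only terms $z\,r^{-k}\lambda^lp(\eta)$.
\end{lemma}
{\bf Proof:} The statements on $\cT^a$ in a) follow from (\ref{der}), from $Dz=0$ and
$D\bar z=2$, and from the identity $z\bar z=2r\eta-\eta^2$, which removes mixed powers of $z$
and $\bar z$. Since $|z|^2\le2rs$, they imply $\cT^a\subset\cW^a$. The rest of a) follows from
Leibniz' rule and the invariance of $r$ and $\eta$ under $R_\vartheta$.

For b), take a Fourier coefficient with respect to $\arg z$ and fix $\eta>0$. Then
$|z|\sim(2r\eta)^{1/2}$ as $r\to\infty$. So a nonzero term with the smallest $k$ and, for this
$k$, the largest $l$ would prevent the sum from being $O(r^{-b+\epsilon})$ for small
$\epsilon$. For c), apply $\Pi$ to the expansion of $G$.
\eop

We turn to the terms of the second kind. Let $P_\nu$ be the Legendre function of degree $\nu$.
The function $r^\nu P_\nu(-x_1/r)$ is harmonic in $\{\eta>0\}$, the complement of the half-axis
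$[0,\infty)\,e_1$. Hence so are the functions
\[
H_{j,l}:=\partial_\nu^{\,l}\bigl(r^\nu P_\nu(-x_1/r)\bigr)\big|_{\nu=-j}
\qquad(j\in\mathbb Z,\ l\in\mathbb N_0).
\]
For example $H_{1,0}=r^{-1}$ and $H_{1,1}=r^{-1}\ln(2r^2/\eta)$. Let $\cH^a$ be the linear span
of the functions $\partial^\alpha H_{j,l}$ with $j+|\alpha|/2\ge a$. Fix a smooth function
$\chi=\chi(\eta)$ with $\chi=0$ for $\eta\le1/2$ and $\chi=1$ for $\eta\ge1$, and put
\[
\cM^a:=\cE^a+\chi\,\cH^a .
\]

\begin{lemma}\label{lem22}
a) If $h\in\cH^a$ and $p\in\cS$ vanishes near $0$, then $p(\eta)h\in\cE^a$. Moreover
$\cM^a\subset\cB^a$, $\nabla\cM^a\subset\cM^{a+1/2}$, $\cM^a\cT^b\subset\cE^{a+b}$ and
$N\in\cM^1$.

b) For $j\in\mathbb Z$ and $l\in\mathbb N_0$ there is $q\in\cS[\lambda]$ such that
$\Delta(\chi H_{j,l+1})=r^{-j-1}q+\cE^{j+2}$ and such that $\int_0^\infty q\,d\eta$ is a
polynomial in $\lambda$ of degree exactly $l$.
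\end{lemma}
{\bf Proof:} We have $P_\nu(t-1)={}_2F_1(-\nu,\nu+1;1;1-t/2)$. The logarithmic connection
formula \cite[15.3.10]{AS} shows that
\[
P_\nu(t-1)=A_0(\nu,t)+A_1(\nu,t)\ln t,\qquad A_0,A_1\in C^\infty(\R\times[0,2]),\qquad
A_1(\nu,0)=\frac{\sin\pi\nu}\pi .
\]
(At integer $\nu$, the simple poles of the digamma functions in that formula are cancelled by
the factor $\sin\pi\nu$. Away from $t=0$ the left-hand side is smooth.) Put $t=\eta/r$. Then
$H_{j,l}$ is seen to be a finite sum of terms $r^{-j}\lambda^iA(\eta/r)$ and
$r^{-j}\lambda^iA(\eta/r)\ln\eta$ with $A\in C^\infty[0,2]$.

The function $A(\eta/r)$ is smooth for $x\ne0$ and homogeneous of degree $0$, so it lies in
$\cB^0$. By (\ref{chain}), so do $\chi$ and $\chi\ln\eta$. Hence $\chi H_{j,l}\in\cB^j$. Taylor's
formula $A(\eta/r)=\sum_{i<M}a_i\eta^ir^{-i}+\eta^Mr^{-M}A_M(\eta/r)$, with
$A_M\in C^\infty[0,2]$ and $M$ arbitrary, gives $p(\eta)H_{j,l}\in\cE^j$. Both facts extend to
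derivatives of $H_{j,l}$ by induction, using
\[
p\,\nabla h=\nabla(p\,h)-p'(\eta)\,h\,\nabla\eta,\qquad \nabla\eta=(x'-\eta\,e_1)/r,
\]
and the same identity with $\chi$ in place of $p$. This yields a), since $(1-\chi)N\in\cT^1$.

The same Taylor expansion shows that
$pH_{j,l+1}=p\,r^{-j}\bigl(a_0(\lambda)+a_1(\lambda)\ln\eta\bigr)+\cE^{j+1}$, with polynomials
$a_0$ and $a_1$. Here
\[
a_1(\lambda)=\partial_\nu^{\,l+1}\bigl(e^{(\nu+j)\lambda}\,\pi^{-1}\sin\pi\nu\bigr)\big|_{\nu=-j}
\]
has degree exactly $l$. Since $\Delta(\chi H_{j,l+1})$ vanishes outside $\{1/2\le\eta\le1\}$,
we may cut off in $\eta$ and apply (\ref{lead}). This gives b) with
$q=2\,\partial_\eta\bigl(\eta\,\partial_\eta[\chi\,(a_0+a_1\ln\eta)]\bigr)$, whose integral is
$2a_1(\lambda)$.
\eop

\section{Statement of the main results.}

From now on $(u,\fp)$ is a Leray solution of (\ref{NS}), and $S\ge2$ is a number with
$\overline\fD\cup\operatorname{supp}f\subset B_S$. By interior regularity \cite{Ga}, $u$ and
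$\fp$ are smooth outside $\overline\fD\cup\operatorname{supp}f$. We first recall what is known.

\begin{theorem}[\mbox{\cite[Theorem 1.1]{DKN5}, \cite[Corollary 3.1]{DKN}}]\label{thm0}
The estimates (\ref{decay}) hold for $r\ge S$. There are constants $\beta$ and $\mu$ such that
(\ref{old}) holds for $r\ge S$.
\end{theorem}
Our proofs use only (\ref{decay}). The principal result is the following.

\begin{theorem}\label{thmA}
There is a constant $\fp_\infty$ with the following property. For every $b\in\mathbb N$ there
are a vector field $w\in\cT^1$ and functions $w_0\in\cT^{1/2}$, $h\in\cH^{1/2}$ such that
\begin{align*}
u&=w+\chi\,\nabla h+\fR_b,\\
\fp+\tfrac\tau2|u|^2&=\fp_\infty+w_0+\chi\,(\omega\times x-\tau e_1)\cdot\nabla h+\mathfrak r_b,
\end{align*}
where
\[
|\partial^\alpha\fR_b|+|\partial^\alpha\mathfrak r_b|\le C\,r^{-b}\,(rs)^{-|\alpha|/2}
\qquad\text{for }r\ge S,\ \alpha\in\mathbb N_0^3 .
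\]
Moreover $\curl u\in\cE^{3/2}$.
\end{theorem}

In a closed cone not containing $e_1$, wake terms decay faster than any power of $r$. There the
theorem yields a series for $u$ in terms $r^{-k}(\ln r)^l\,U_{kl}(x/r)$ with integer $k$. In a
paraboloid $\{\eta\le c\}$ it yields, by Lemma \ref{lem22}, a series in the terms (\ref{wake}).
Both series are uniquely determined by $u$ and have finitely many logarithms at each order. The
theorem also covers the transition between the two regions. We do not assert convergence of
the series.

To state the first terms, take $R\ge S$, put $\nn:=x/R$, and define
\begin{equation}\label{const}
\begin{split}
\mu&:=\int_{\partial B_R}u\cdot\nn\,do,\\
\beta&:=\int_{\partial B_R}\bigl(-\partial_\nn u_1+\fp\,\nn_1
+\tau\,(\nn_1+u\cdot\nn)\,u_1\bigr)\,do,\\
\gamma&:=\frac12\int_{\partial B_R}(e_1\times x)\cdot\bigl(-\partial_\nn u+R^{-1}u
+\tau\,(\nn_1+u\cdot\nn)\,u\bigr)\,do .
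\end{split}
\end{equation}
These numbers do not depend on $R$. To see this for $\beta$ and $\gamma$, multiply (\ref{NS}) by
$e_1$ and by $e_1\times x$ and integrate over a spherical shell. The term $Ju$ drops out because
both multipliers are axisymmetric. The numbers $\beta$ and $2\gamma$ are the net axial force and
the net axial torque acting on the fluid. Further put
\begin{equation}\label{WV}
W:=\frac{e^{-\sigma}}{64\pi^2r^2}\Bigl[(1-\sigma)\bigl(\ln r-\psi(\sigma)\bigr)-e^{-\sigma}-2\Bigr],
\qquad
V:=-\frac1{32\pi^2\tau}\,\partial_1\frac{2\ln r-\psi(\sigma)}r .
\end{equation}

\begin{theorem}\label{thmB}
There are $\delta\in\R$ and $d\in\R^3$ such that
\begin{equation}\label{second}
u=\beta E-\mu\nabla N+\gamma\,\nabla\fO\times e_1+\beta^2\,(We_1+\nabla V)
+\delta\,\partial_1\fO\,e_1+\nabla(d\cdot\nabla N)+\fR,
\end{equation}
where
\[
|\partial^\alpha\fR|\le C\,r^{-5/2+\epsilon}\,s^{-3/2}\,(rs)^{-|\alpha|/2}
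\qquad\text{for }r\ge S,\ \alpha\in\mathbb N_0^3,\ \epsilon>0 .
\]
Moreover $u_\perp=\nabla(d_2\,\partial_2N+d_3\,\partial_3N)+O(r^{-4})$ and
$\curl u_\perp\in\cW^5$.
\end{theorem}

Thus (\ref{second}) contains all terms down to size $r^{-2}$ in the wake and $r^{-3}$ outside
it. Comparing leading terms, we see that $\beta$ and $\mu$ are the constants in (\ref{old}). (In
the arXiv version of \cite{DKN}, the term quadratic in $u$ in the formula for $\beta$ carries the
opposite sign. The sign in (\ref{const}) is the one which makes the integral independent
of $R$.)

\begin{corollary}\label{cor}
Let $\fG:=u-\beta E+\mu\nabla N$. Then for $r\ge S$ and $\alpha\in\mathbb N_0^3$,
\begin{equation}\label{opt}
\Bigl|\partial^\alpha\fG+\frac{\beta^2}{8\pi\tau}\,\ln r\;\partial^\alpha\nabla\partial_1N\Bigr|
\le C\,(rs)^{-3/2-|\alpha|/2}.
\end{equation}
For every unit vector $\xi\ne e_1$,
\begin{equation}\label{limit}
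\lim_{r\to\infty}\frac{r^3}{\ln r}\,\fG(r\xi)=\frac{\beta^2}{32\pi^2\tau}\,(e_1-3\,\xi_1\,\xi).
\end{equation}
If $\beta=0$, the factor $\ln(2+|x|)$ in (\ref{old}) may be omitted. If $\beta\ne0$, it cannot
be replaced by $o(\ln|x|)$ along any such ray, either for $\fG$ or for $\nabla\fG$. Finally
$\fG=\gamma\,\nabla\fO\times e_1+O(r^{-2}\ln r)$, so in the wake the rate $r^{-3/2}$ is attained
if and only if $\gamma\ne0$.
\end{corollary}

All values of $\beta$ and $\gamma$ occur. Indeed, let $f\in C_0^\infty(\R^3)^3$ be axisymmetric.
Leray's construction in $\R^3$, carried out in the axisymmetric class, gives a solution with
$Ju=0$. It solves (\ref{NS}) for every $\varrho$, and $\beta=\int f_1\,dx$,
$2\gamma=\int(e_1\times x)\cdot f\,dx$. These examples also solve the problem without rotation.
So for that problem, too, the factor $\ln|x|$ in the gradient estimate cannot be weakened to
$\max\{1,\ln(|x|/s(x))\}$, a factor stated in the arXiv version of \cite{ES}.

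It suffices to prove the results for $\tau=1$. In fact $u(x/\tau)$ and $\tau^{-1}\fp(x/\tau)$
solve (\ref{NS}) with parameters $1$ and $\varrho/\tau^2$, and their constants (\ref{const}) are
$\tau^2\mu$, $\tau\beta$, $\tau^2\gamma$. The classes of Section 2 are invariant under
dilations, and the terms containing $\ln\tau$ are absorbed in $\delta$, $d$ and $\fR$. So from
now on $\tau=1$, and we put
\[
\cL:=-\Delta+\partial_1,\qquad L:=\cL-\varrho J .
\]

\section{Some linear problems near infinity.}

For a point $x$ and a function $G$, put
\begin{equation}\label{tilde}
\widetilde G(y,t):=(R^*_{-\varrho t}G)(x+y+te_1).\qquad\text{Then}\quad
(\partial_t-\Delta_y)\widetilde G=\widetilde{LG}.
\end{equation}
By (\ref{der}) we have $|\nabla\ln r|+|\nabla\ln s|\le4(rs)^{-1/2}$ and
$|\partial_1\ln s|\le1/r$ for $r\ge1$. So if $|x|$ is large, $r$ and $s$ vary only by bounded
factors on the ball of radius $\sqrt{rs}/10$ about $x$. The same holds on the set of points
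$x+y+te_1$ with $(y,t)$ in the cylinder
\[
Q_x:=\{|y|<\rho,\ -\rho^2<t\le0\},\qquad \rho:=\sqrt r/10 .
\]

\begin{lemma}\label{lem41}
Let $G$ be smooth for large $r$.

a) If $G=O(r^{-a+\epsilon})$ for all $\epsilon>0$ and $\Delta G\in\cW^{a+1}$, then $G\in\cB^a$.

b) If $G=O(r^{-a+\epsilon}s^{-n})$ for all $\epsilon>0$ and all $n$, and if $LG$ or $\cL G$ belongs
to $\cW^{a+1}$, then $G\in\cW^a$.
\end{lemma}
{\bf Proof:} On a ball of radius $\rho$ about $x$, the interior estimates for the Laplacian give
\[
\rho^{|\alpha|}|\partial^\alpha G(x)|\le C\sup|G|
+C\sum_{|\kappa|\le|\alpha|}\rho^{2+|\kappa|}\sup|\partial^\kappa\Delta G| .
\]
Take $\rho=\sqrt{rs}/10$ to get a). The same estimate holds for the spatial derivatives of
$\widetilde G$ on $Q_x$, with the heat operator in place of $\Delta$. By (\ref{tilde}) this
gives b); for $\cL$, take $\varrho=0$ in (\ref{tilde}).
\eop

\begin{lemma}\label{lem42}
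Let $a>1$, and let $(A,k)$ be either $(-\Delta,N)$ or $(\cL,\fO)$. For
$F\in C^\infty(\R^3)\cap\cW^a$, the function
\begin{equation}\label{multi}
k*F-\sum_{[\alpha]<a-2}c_\alpha\,\partial^\alpha k,\qquad
c_\alpha:=\frac1{\alpha!}\int_{\R^3}(-y)^\alpha F(y)\,dy,
\end{equation}
belongs to $\cB^{a-1}$ in the first case and to $\cW^{a-1}$ in the second.

If $G$ is smooth for large $r$, tends to $0$ at infinity and satisfies $AG\in\cW^a$, then $G$
has an expansion of the same form as $k*F$.
\end{lemma}
{\bf Proof:} Let $n=0$ in the first case, and let $n$ be arbitrary in the second. Then
$|k|\le Cr^{-1}s^{-n}$ everywhere, and $|\partial^\alpha k|\le Cr^{-1-[\alpha]}s^{-n}$ for
$r\ge1$. Take $\epsilon<1/2$. By (\ref{geo}),
\begin{equation}\label{shell}
\int_{\partial B_\rho}|y^\alpha F(y)|\,s(y)^n\,do_y\le C(1+\rho)^{[\alpha]-a+1+\epsilon}.
\end{equation}
In particular the $c_\alpha$ exist. Let $r=|x|$ be large.

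The region $|y|\ge r/2$ contributes to $k*F(x)$ at most
\[
C\,s(x)^{-n}\int_{|y|\ge r/2}|x-y|^{-1}\,|y|^{-a+\epsilon}\,s(y)^{-2}\,dy .
\]
The part $|y|\ge2r$ of this integral is $O(r^{1-a+\epsilon})$ by (\ref{geo}). For $|y|\le2r$ we
have $s(y)\ge1+|y'|^2/(4r)$. Integrating first in $y_1$, we bound the remaining part by
\[
C\,r^{-a+\epsilon}\int_{\R^2}\ln\Bigl(2+\frac r{|x'-y'|}\Bigr)
\Bigl(1+\frac{|y'|^2}{4r}\Bigr)^{-2}dy'\le C\,r^{1-a+\epsilon}\ln r .
\]

For $|y|\le r/2$, expand $k(x-y)$ in $y$ by Taylor's formula, with a remainder of order
$M\ge2a$. For $0\le\vartheta\le1$,
\[
|\partial^\alpha k(x-\vartheta y)|\le C\,r^{-1-[\alpha]}\,s(x)^{-n}\,s(y)^n .
\]
Consider the Taylor terms with $[\alpha]\ge a-2$, and the remainder, in which
$[\alpha]\ge M/2\ge a$. By (\ref{shell}) each contributes $O(r^{1-a+\epsilon}s^{-n})$. In the
terms with $[\alpha]<a-2$ we extend the integration to $\R^3$, which causes an error of the same
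size. Thus (\ref{multi}) is $O(r^{1-a+2\epsilon}s^{-n})$, and Lemma \ref{lem41} gives the bounds
for its derivatives.

For the last claim, modify $G$ in a ball so that it is smooth on $\R^3$. Then $G=k*AG$ by the
maximum principle.
\eop

The next lemma solves the two equations within the classes of Section 2, up to an arbitrarily
small error.

\begin{lemma}\label{lem43}
Let $w\in\cT^a$, and let $b$ be arbitrary. There are $G\in\cT^{a-1}$ and $\phi\in\cM^{a-1}$ with
$\cL G=w+\cW^b$ and $\Delta\phi=w+\cW^b$. Moreover, for $q\in\cS[\lambda]$,
\begin{equation}\label{mean}
r^{-k}q\in\Delta\cT^{k-1}+\cT^{k+1}\qquad\text{if}\quad\int_0^\infty q\,d\eta=0 .
\end{equation}
\end{lemma}
{\bf Proof:} It suffices to treat a single wake term of order $a$ and to achieve an error in
$\cE^{a+1}$. The claim then follows by finitely many iterations. Every $p\in\cS$ is the $n$-th
derivative of some $p_n\in\cS$, and by (\ref{der})
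\[
z^nr^{-k}\lambda^lp(\eta)=D^n\bigl(r^{n-k}\lambda^lp_n(\eta)\bigr)+\cT^{k-n/2+1}.
\]
The same holds with $\bar z$ and $\bar D$. The operators $D$ and $\bar D$ commute with $\Delta$ and
$\cL$ and raise all indices by $1/2$. So we may assume $n=0$.

{\em The Laplacian.} Let $w=r^{-k}q$ with $q\in\cS[\lambda]$. If $\int_0^\infty q\,d\eta=0$, then
$(2\eta)^{-1}\int_0^\eta q$ belongs to $\cS[\lambda]$. It therefore equals $\partial_\eta q_1$
for some $q_1\in\cS[\lambda]$, and $\Delta(r^{1-k}q_1)=w+\cT^{k+1}$ by (\ref{lead}). This proves
(\ref{mean}). For general $q$, Lemma \ref{lem22}\,b) allows us to subtract a linear combination
of the functions $\Delta(\chi H_{k-1,l+1})$, $l\in\mathbb N_0$, so that the integral becomes
zero.

{\em The operator $\cL$.} Put $\Lambda:=2\,\partial_\eta\,\eta\,\partial_\eta+\eta\,\partial_\eta$.
By (\ref{lead}),
\begin{equation}\label{Lam}
\cL(r^{-k}q)=r^{-k-1}\,(\partial_\lambda-k-\Lambda)\,q+\cT^{k+2}.
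\end{equation}
We claim that for each $k\in\mathbb Z$, the space $\cS$ is the sum of the range and the kernel
of $\Lambda+k$. Granting this, write $p=(\Lambda+k)p_1+p_2$ with $(\Lambda+k)p_2=0$. Then
\[
(\partial_\lambda-k-\Lambda)\Bigl(-\lambda^lp_1+\frac{\lambda^{l+1}}{l+1}\,p_2\Bigr)
=\lambda^lp-l\,\lambda^{l-1}p_1 .
\]
By induction on $l$, the operator $\partial_\lambda-k-\Lambda$ maps $\cS[\lambda]$ onto itself,
as required.

To prove the claim, identify $p\in\cS$ with the radial Schwartz function $p(|y|^2/2)$ on $\R^2$.
All radial Schwartz functions arise in this way \cite{Wh}, and $\Lambda$ becomes
$\Delta_y+\frac12\,y\cdot\nabla_y$. Take the Fourier transform and regard it as a function of
$t=|\xi|^2$. This is a bijection of $\cS$ which turns $-(\Lambda+k)$ into
$t\partial_t+t+1-k$. The functions $t^ie^{-t}$, $i\in\mathbb N_0$, are eigenfunctions of this
operator, so each lies in its range or its kernel. Modulo finitely many of them, any element
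of $\cS$ has the form $t^{|k|}g(t)$ with $g\in\cS$. Such a function is the image of
\[
t^{|k|}\int_0^1\vartheta^{|k|-k}\,e^{-(1-\vartheta)t}\,g(\vartheta t)\,d\vartheta .
\]
This function belongs to $\cS$, as is seen by splitting the integral at $\vartheta=1/2$.
\eop

\begin{theorem}\label{thm4}
Let $1<a\le b$ and $a_*:=\min\{1,a-1\}$. Let $G$ be smooth for large $r$ and tend to $0$ at
infinity.

a) If $\Delta G\in\cT^a+\cW^b$, then $G\in\cM^{a_*}+\cB^{b-1}$.

b) If $\cL G\in\cT^a+\cW^b$, then $G\in\cT^{a_*}+\cW^{b-1}$.
\end{theorem}
{\bf Proof:} Subtract from $G$ the approximate solution given by Lemma \ref{lem43}, which tends
to $0$ because $a>1$. Apply Lemma \ref{lem42} to the difference, and note that
$\partial^\alpha N\in\cM^1$ and $\partial^\alpha\fO\in\cT^1$.
\eop

\section{Proof of Theorem \ref{thmA}.}

Fix a radial function $\theta\in C^\infty(\R^3)$ which vanishes on $B_S$ and equals $1$ for large
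$r$. Define smooth functions on $\R^3$ by
\[
v:=\theta u,\qquad \zeta:=\curl v,\qquad \mathfrak b:=\theta\fp+|v|^2/2,\qquad
F:=Lv+\nabla\mathfrak b .
\]
Then $\dv v$ has compact support and $L\zeta=\curl F$. Since
$(v\cdot\nabla)v=\nabla|v|^2/2-v\times\zeta$, equation (\ref{NS}) says that
\begin{equation}\label{F}
F=v\times\zeta\qquad\text{for large }r .
\end{equation}

\begin{theorem}\label{thm5}
We have $v\in\cB^1$, $\zeta\in\cW^{3/2}$ and $F\in\cW^{5/2}$. There are a vector field
$m\in C^\infty(\R^3)^3\cap\cW^1$ and a function $\phi\in C^\infty(\R^3)\cap\cB^{1/2}$ with
\begin{equation}\label{system}
v=m+\nabla\phi,\qquad Lm=F,\qquad \Delta\phi=\dv v-\dv m .
\end{equation}
\end{theorem}
{\bf Proof:} Put $(S_tG)(x):=\bigl(K(\cdot,t)*R^*_{\varrho t}G\bigr)(x-te_1)$. These operators
commute with $\curl$, and $\frac d{dt}S_tG=-LS_tG=-S_tLG$ for tempered distributions $G$. By
(\ref{decay}) and (\ref{geo}), $F\in L^1\cap L^\infty$. Hence
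$\|S_tF\|_\infty\le C(1+t)^{-3/2}$, and we may define
\[
m:=\int_0^\infty S_tF\,dt .
\]
Then $Lm=F$, so $m$ is smooth. Since $\zeta\in L^2$, we have $\|S_t\zeta\|_\infty\to0$ as
$t\to\infty$. Therefore $\curl m=\int_0^\infty S_tL\zeta\,dt=\zeta$.

{\em Decay outside the wake.} Let $i\in\{0,1\}$. The identity $|x-te_1|^2=(r-t)^2+2t\eta$ gives
\[
\int_0^\infty|\nabla^iK(x-te_1,t)|\,dt
\le Ce^{-\eta/4}\int_0^\infty t^{-(3+i)/2}e^{-(r-t)^2/(8t)}\,dt
\le C\,\frac{(1+r)^{i/2}}{r^{1+i}}\,e^{-\eta/4}.
\]
Suppose $|\zeta|\le C(1+r)^{-3/2}s^{-n}$ for some $n\ge0$. This is true for $n=0$ by
(\ref{decay}). Then $|R_\vartheta^*F|\le C(1+r)^{-5/2}s^{-n-1}$ for all $\vartheta$. Using
$s(x)\le s(x-y)\,s(y)$, we get for $r\ge1$
\[
s(x)^{n+1/4}\,|\nabla^im(x)|\le C\int_{\R^3}
\frac{(1+|x-y|)^{i/2}}{|x-y|^{1+i}\,s(x-y)^2}\;\frac{dy}{(1+|y|)^{5/2}\,s(y)^{3/4}} .
\]
By (\ref{geo}), the function $(1+|y|)^{-5/2}s(y)^{-3/4}$ is integrable, so the region
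$|x-y|\ge r/2$ contributes $O(r^{-1-i/2})$. Again by (\ref{geo}), the region $|x-y|\le r/2$
contributes $O(r^{-5/2}\,r^{1-i/2})$. Taking $i=1$, we see that $n$ may be replaced by $n+1/4$. By
induction,
\begin{equation}\label{rapid}
m=O(r^{-1}s^{-n}),\qquad \zeta=O(r^{-3/2}s^{-n})\qquad\text{for all }n .
\end{equation}

{\em Derivatives.} Let $|x|$ be large. With the notation of (\ref{tilde}) and $\rho=\sqrt r/10$,
put $U(y,t):=\rho\,\widetilde v(\rho y,\rho^2t)$ and
$Z(y,t):=\rho^2\,\widetilde\zeta(\rho y,\rho^2t)$. On $B_1\times(-1,0]$ these fields are bounded
uniformly in $x$, and
\[
(\partial_t-\Delta)Z=\curl(U\times Z),\qquad -\Delta U=\curl Z .
\]
For $\kappa\in\frac12\mathbb N_0$ let $\|\cdot\|_\kappa$ be the norm of $L^\infty_tC^\kappa_y$. The
interior estimates for the heat and Poisson equations give
\[
\|Z\|_{\kappa+1/2}\le C\bigl(\|Z\|_0+\|U\|_\kappa\,\|Z\|_\kappa\bigr),\qquad
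\|U\|_{\kappa+1/2}\le C\bigl(\|U\|_0+\|Z\|_\kappa\bigr),
\]
where the left-hand sides refer to a slightly smaller cylinder. By induction,
$\|U\|_\kappa\le C$ and $\|Z\|_\kappa\le C\sup_{B_1\times(-1,0]}|Z|$ on $B_{1/2}\times(-1/4,0]$.
With (\ref{rapid}) this means $\zeta\in\cW^{3/2}$.

For large $r$ we have $\Delta v=-\curl\zeta\in\cW^2$, so $v\in\cB^1$ by Lemma \ref{lem41}\,a).
Hence $F\in\cW^{5/2}$, and $m\in\cW^1$ by (\ref{rapid}) and Lemma \ref{lem41}\,b). Finally put
$\phi:=N*(\dv m-\dv v)$. By Lemma \ref{lem42}, $\phi\in\cB^{1/2}$. The field $v-m-\nabla\phi$ is
solenoidal and irrotational and tends to $0$, so it vanishes.
\eop

{\bf Proof of Theorem \ref{thmA}:} We show by induction that
\begin{equation}\label{ind}
m\in\cT^1+\cW^b\qquad\text{for }b=1,\ 3/2,\ 2,\ \dots
\end{equation}
The case $b=1$ is contained in Theorem \ref{thm5}. Assume (\ref{ind}) for some $b$. Then $\zeta$
and $\Delta\phi$ belong to $\cT^{3/2}+\cW^{b+1/2}$. By Theorem \ref{thm4}\,a),
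\begin{equation}\label{phi}
\phi\in\cM^{1/2}+\cB^{b-1/2},\qquad\text{hence}\qquad v\in\cM^1+\cB^b .
\end{equation}
By Lemmas \ref{lem21} and \ref{lem22}, we have $\cM^1\cT^{3/2}\subset\cE^{5/2}$, and both
$\cB^1\cW^{b+1/2}$ and $\cB^b\cW^{3/2}$ are contained in $\cW^{b+3/2}$. So (\ref{F}) yields
\[
F\in\cT^{5/2}+\cW^{b+3/2}.
\]
Since $\Pi J=0$, we have $\cL\Pi m=\Pi F$. Theorem \ref{thm4}\,b) gives
$\Pi m\in\cT^1+\cW^{b+1/2}$. On the other hand $\varrho Jm=\cL m-F$, so by (\ref{perp})
\begin{equation}\label{mperp}
m_\perp=\varrho^{-1}\,\cK(\cL m-F)=\varrho^{-1}\,\cK(\cL m_\perp-F_\perp).
\end{equation}
As $\cL$ raises the index of $\cT^1$ and $\cW^b$ by at least $1/2$, it follows that
$m_\perp\in\cT^1+\cW^{b+1/2}$. This completes the induction. Thus $m\in\cE^1$,
$\zeta\in\cE^{3/2}$ and $F\in\cE^{5/2}$.

Now let $b$ be given. By (\ref{phi}), $\phi=w_1+\chi h+\cB^{b+1}$ with $w_1\in\cT^{1/2}$ and
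$h\in\cH^{1/2}$. Since $h\nabla\chi\in\cE^1$ by Lemma \ref{lem22}, we get
$v=\chi\nabla h+\cT^1+\cB^{b+1}$. This is the expansion of $u$.

The definition of $F$ and (\ref{system}) give $\nabla(\mathfrak b+L\phi)=0$. So there is a constant
$\fp_\infty$ with
\[
\mathfrak b=\fp_\infty+\Delta\phi-\partial_1\phi+\varrho J\phi .
\]
Here $\Delta\phi\in\cE^{3/2}$. On scalar functions $J=(e_1\times x)\cdot\nabla$, so $J$ annihilates
$\chi$ and maps $\cT^a$ and $\cB^a$ into themselves. Inserting the expansion of $\phi$, we obtain
the expansion of the pressure. All terms are smooth for $r\ge S$, so the estimates for large $r$
extend to $r\ge S$.
\eop

If $\varrho=0$ and (\ref{decay}) holds, the same proof applies. In that case $\cL m=F$, and
Theorem \ref{thm4}\,b) is applied to $m$ itself.

\section{Proof of Theorem \ref{thmB} and Corollary \ref{cor}.}

We begin with the part of the flow that is not axisymmetric.

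\begin{lemma}\label{lem61}
We have $m_\perp\in\cW^{9/2}$, and there are $d_2,d_3\in\R$ such that
$\phi_\perp=d_2\partial_2N+d_3\partial_3N+\cB^3$ and
$v_\perp=\nabla(d_2\partial_2N+d_3\partial_3N)+O(r^{-4})$.
\end{lemma}
{\bf Proof:} Suppose $v_\perp\in\cB^c$ for some $c\ge1$. The vector product of two axisymmetric
fields is axisymmetric, so for large $r$
\[
F_\perp=(v_\perp\times\zeta+\Pi v\times\curl m_\perp)_\perp .
\]
If $m_\perp\in\cW^b$, then $F_\perp\in\cW^{\min\{b,c\}+3/2}$, and (\ref{mperp}) gives
$m_\perp\in\cW^{\min\{b+1/2,\,c+3/2\}}$. Iterating, we find $m_\perp\in\cW^{c+3/2}$.

Hence $\phi_\perp=N*g$, where $g:=(\dv m-\dv v)_\perp\in\cW^{c+2}$. Since $\Pi g=0$, the
coefficients of $N$ and $\partial_1N$ in (\ref{multi}) vanish. By Lemma \ref{lem42},
\[
\phi_\perp=d_2\partial_2N+d_3\partial_3N
+\sum_{|\alpha|\ge2,\ [\alpha]<c}c_\alpha\,\partial^\alpha N+\cB^{c+1},
\]
so $v_\perp\in\cB^{\min\{3,\,c+3/2\}}$. Starting from $c=1$ we reach $c=5/2$ and then $c=3$. With
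$c=3$ the preceding relations give the lemma.
\eop

\begin{lemma}\label{lem62}
The functions in (\ref{WV}) satisfy
\begin{gather}
\cL W=r^{-1}\fO^2+\cT^4,\qquad \Delta V+\partial_1W\in\Delta\cT^2+\cT^4,\label{WVeq}\\
\partial^\alpha\nabla V=-\frac{\lambda}{8\pi}\,\partial^\alpha\nabla\partial_1N
+O\bigl(r^{-5/2}s^{-1/2}(rs)^{-|\alpha|/2}\bigr).\label{Vest}
\end{gather}
\end{lemma}
{\bf Proof:} In the variable $\sigma=\eta/2$ we have $(\Lambda+2)(e^{-\sigma}y)=e^{-\sigma}My$,
where $M:=\sigma\partial_\sigma^2+(1-\sigma)\partial_\sigma+1$. From $\sigma\psi'=1-e^{-\sigma}$ we
find
\[
M(1-\sigma)=0,\quad M\bigl((1-\sigma)\psi\bigr)=(4-2\sigma)e^{-\sigma}-3+\sigma,\quad
Me^{-\sigma}=2\sigma e^{-\sigma},\quad M1=1 .
\]
So $\partial_\lambda-M$ maps the square bracket in (\ref{WV}) to $4e^{-\sigma}$. By (\ref{Lam}),
this proves the first relation in (\ref{WVeq}).

Put $\ell:=\lambda-\psi(\sigma)$. By (\ref{der}),
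$\Delta\bigl((\lambda+\ell)/r\bigr)=-e^{-\sigma}(r^{-2}+2r^{-3})$. Therefore
\[
\Delta V+\partial_1W=\frac1{64\pi^2}\,\partial_1(r^{-2}q)+\cT^4,\qquad
q:=e^{-\sigma}\bigl[(1-\sigma)\,\ell-e^{-\sigma}\bigr].
\]
Since $q=\partial_\sigma\bigl(\sigma e^{-\sigma}\ell-e^{-\sigma}+e^{-2\sigma}\bigr)$, we have
$\int_0^\infty q\,d\eta=0$. Now (\ref{mean}) gives the second relation in (\ref{WVeq}).

Finally,
\[
-32\pi^2\,V=(\lambda+\ell)\,\partial_1r^{-1}+2x_1r^{-3}+(1-e^{-\sigma})\,r^{-2}.
\]
As $\psi(\sigma)-\ln s$ is bounded, $|\ell|\le C(r/s)^{1/2}$. By (\ref{chain}),
$|\partial^\alpha\ell|\le C(rs)^{-|\alpha|/2}$ for $\alpha\ne0$. Leibniz' rule gives (\ref{Vest}).
\eop

{\bf Proof of Theorem \ref{thmB}:} We determine the terms of $\Pi u$ in order of size.

{\em The force and the torque.} Multiply $F=Lv+\nabla\mathfrak b$ by $e_1$ and by $e_1\times y$ and
integrate over $B_R$. For large $R$ we get
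\begin{align*}
\int_{B_R}F_1\,dy&=\beta+\int_{\partial B_R}\bigl(\tfrac12|u|^2\nn_1-u_1\,u\cdot\nn\bigr)\,do,\\
\int_{B_R}(e_1\times y)\cdot F\,dy&=2\gamma-\int_{\partial B_R}\bigl((e_1\times y)\cdot u\bigr)\,
u\cdot\nn\,do .
\end{align*}
By (\ref{decay}) and (\ref{geo}), the surface integrals are $O(R^{-1/2})$. In particular
$\int\Pi F\,dy=\beta e_1$.

Since $\Pi m=\fO*\Pi F$, Lemmas \ref{lem42} and \ref{lem61} give $m=\beta\fO e_1+\cW^{3/2}$. Thus
$\Delta\phi\in\cW^2$, and $\phi\in\cB^1$ by Lemma \ref{lem42}. It follows that
\[
v=\beta\fO e_1+\cB^{3/2},\qquad \zeta=\beta\,\nabla\fO\times e_1+\cW^2,\qquad
F=\beta^2\,\fO\,\nabla'\fO+\cW^3 .
\]
As $\fO\,\partial_1\fO\in\cT^3$, the axisymmetric field
\[
G:=\Pi F-\nabla(\beta^2\theta\,\fO^2/2)
\]
belongs to $\cW^3$, and hence to $\cE^3$ by Lemma \ref{lem21}\,b). It satisfies
$\int G\,dy=\beta e_1$ and $\int(e_1\times y)\cdot G\,dy=2\gamma$. By axisymmetry
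$\int y_jG_1\,dy=0$ for $j=2,3$, and the matrix $(\int y_jG_k\,dy)_{j,k=2,3}$ commutes with plane
rotations. So Lemma \ref{lem42} gives
\[
\fO*G=\beta\fO e_1+\gamma\,\nabla\fO\times e_1+c\,\nabla\fO+\widetilde m
\]
with a constant $c$ and an axisymmetric field $\widetilde m\in\cW^2$. Here we used that
$\nabla\fO-\nabla'\fO\in\cT^2$. For large $r$ we have $\cL\widetilde m=G$, so
$\widetilde m\in\cE^2$ by Theorem \ref{thm4}\,b) and Lemma \ref{lem21}\,b). Collecting all
gradients, we obtain for large $r$
\begin{equation}\label{split}
\Pi u=\beta E+\gamma\,\nabla\fO\times e_1+\widetilde m+\nabla\widetilde\phi,\qquad
\Delta\widetilde\phi=-\dv\widetilde m,
\end{equation}
where $\widetilde\phi:=\Pi\phi+\fO*(\beta^2\theta\,\fO^2/2)+c\,\fO+\beta(\fO-N)$ is axisymmetric and
tends to $0$.

{\em The correction in the wake.} Lemma \ref{lem42} applied to $\widetilde\phi$ gives
$\nabla\widetilde\phi\in\cB^2$. Since
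$\curl(\nabla\fO\times e_1)=\nabla\partial_1\fO-\Delta\fO\,e_1$, we deduce from (\ref{split}) and
Lemma \ref{lem61} that
\[
(0,u_2,u_3)=-\beta\,\nabla'\fO+\gamma\,\nabla\fO\times e_1+\cB^2,\qquad
(0,\zeta_2,\zeta_3)=\beta\,\nabla\fO\times e_1+\cW^{5/2}.
\]
Hence $F_1=u_2\zeta_3-u_3\zeta_2=\beta^2|\nabla'\fO|^2+\cW^{7/2}$. By (\ref{der}),
\[
|\nabla'\fO|^2=\sigma\,r^{-1}\fO^2+\cT^4,\qquad
\fO\,\partial_1\fO=(\sigma-1)\,r^{-1}\fO^2+\cT^4 .
\]
So $G_1=\beta^2r^{-1}\fO^2+\cW^{7/2}$. By Lemma \ref{lem21}\,c), the expansions of $G_2$ and $G_3$
contain no terms of integer order, so $G_2,G_3\in\cE^{7/2}$. With (\ref{WVeq}) we conclude that
$\cL(\widetilde m-\beta^2We_1)\in\cW^{7/2}$.

Apply Lemma \ref{lem42} to $\widetilde m-\beta^2We_1$, and then apply $\Pi$ to the expansion. This
yields
\[
\widetilde m-\beta^2We_1=c_1\fO e_1+c_2\nabla'\fO+c_3\nabla\fO\times e_1
+\bigl(c_4\,\partial_1\fO+c_5\,(\partial_2^2+\partial_3^2)\fO\bigr)e_1+\cW^{5/2}.
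\]
The left-hand side lies in $\cW^2$, so $c_1=c_2=c_3=0$ by Lemma \ref{lem21}\,b). Moreover
$(\partial_2^2+\partial_3^2)\fO=\partial_1\fO+\cT^3$. Thus, with $\delta:=c_4+c_5$,
\begin{equation}\label{mt}
\widetilde m=(\beta^2W+\delta\,\partial_1\fO)\,e_1+\widehat m,\qquad
\widehat m\in\cE^{5/2}\ \text{axisymmetric}.
\end{equation}

{\em The correction outside the wake.} By Lemma \ref{lem21}\,c), $\widehat m_1\in\cE^3$, and there
are $q,q_1\in\cS[\lambda]$ with
\[
(0,\widehat m_2,\widehat m_3)=r^{-3}(q\,x'+q_1\,e_1\times x)+\cE^{7/2}.
\]
Therefore $\dv\widehat m=2r^{-3}\partial_\eta(\eta q)+\cW^4$, which belongs to
$\Delta\cT^2+\cW^4$ by (\ref{mean}). Also
$\partial_1^2\fO=\Delta\partial_1\fO\in\Delta\cT^2$. So by (\ref{split}), (\ref{mt}) and
(\ref{WVeq}) there is $w\in\cT^2$ with $\Delta(\widetilde\phi-\beta^2V-w)\in\cW^4$. We apply Lemma
\ref{lem42} and then $\Pi$. Since $\partial^\alpha N\in\cB^3$ for $|\alpha|\ge2$, we obtain
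\[
\widetilde\phi=\beta^2V+c_0N+d_1\,\partial_1N+\cT^2+\cB^3 .
\]
Together with (\ref{split}), (\ref{mt}) and Lemma \ref{lem61}, this gives (\ref{second}) with
$c_0$ in place of $-\mu$ and with
\[
\fR\in\cW^{5/2}+\nabla\cB^3 .
\]
The required bound for $\fR$ follows, because $r^{-3}(rs)^{-1/2}\le Cr^{-5/2}s^{-3/2}$.

It remains to identify $c_0$. The fields $E$ and $\nabla\fO\times e_1$ have zero flux through
$\partial B_R$, and $\nabla N$ has flux $-1$. All other terms are
$O(r^{-2+\epsilon}s^{-2}+r^{-5/2+\epsilon})$, so their flux tends to $0$ as $R\to\infty$. Hence
$c_0=-\mu$. The statements on $u_\perp$ are contained in Lemma \ref{lem61}, since
$\curl v_\perp=\curl m_\perp$.
\eop

{\bf Proof of Corollary \ref{cor}:} Consider the terms of (\ref{second}) that make up $\fG$. The
wake terms among them lie in $\cT^2$, except for $\gamma\,\nabla\fO\times e_1$, which has order $3/2$
and contains no logarithm. So their derivatives $\partial^\alpha$ are
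$O\bigl((rs)^{-3/2-|\alpha|/2}\bigr)$. The same is true of $\nabla(d\cdot\nabla N)$, of $\fR$, and of
the error term in (\ref{Vest}). This proves (\ref{opt}). The last statement of the corollary is
read off from (\ref{second}) and (\ref{Vest}).

On the ray through a unit vector $\xi\ne e_1$ we have $s\ge(1-\xi_1)\,r$. So (\ref{opt}) implies
\[
\frac{r^{3+|\alpha|}}{\ln r}\,(\partial^\alpha\fG)(r\xi)\to
-\frac{\beta^2}{8\pi\tau}\,(\partial^\alpha\nabla\partial_1N)(\xi)\qquad(r\to\infty).
\]
Since $4\pi\,\nabla\partial_1N(\xi)=3\xi_1\xi-e_1$, this gives (\ref{limit}). The vector
$3\xi_1\xi-e_1$ has length $(1+3\xi_1^2)^{1/2}>0$. By homogeneity, the radial derivative of
$\nabla\partial_1N$ at $\xi$ does not vanish either. So for $\beta\ne0$ the logarithm is attained
by both $\fG$ and $\nabla\fG$.
\eop

\end{document}
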